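# A greedy proof of the direction theorem for connectoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowler and Reich proved that the ends of a connectoid correspond bijectively to its directions. We give a short proof from the definitions. A single greedy recursion builds a necklace in a given direction, with no case distinction and no auxiliary sequence of separators. The direction theorems for graphs and digraphs follow in a few lines.

## 1. The theorem

We use the definitions of Bowler and Reich [1]. Let $S$ be a set of any cardinality. Let $\mathcal F$ be a family of finite subsets of $S$ that contains the empty set and all singletons, and contains $F\cup F'$ whenever $F,F'\in\mathcal F$ intersect.

A set $C\subseteq S$ is *connected* if any two of its elements lie in a common $F\in\mathcal F$ with $F\subseteq C$. The set $S$, together with its connected subsets, is a *connectoid*. The *components* of a subset of $S$ are its maximal nonempty connected subsets, and they partition it. Connectoids describe, for example, connectivity in graphs and finitary matroids, and strong connectivity in digraphs.

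A *necklace* is a set $N=\bigcup_{n\ge1}H_n$, where the $H_n$ are finite connected sets such that
$$H_i\cap H_j\neq\emptyset\iff |i-j|\le 1 .$$
We call the $H_n$ its *beads*. Every necklace is infinite and connected. Each element lies in at most two beads, so a finite set meets only finitely many beads.

Consequently, for each finite $A\subseteq S$, exactly one component of $S\setminus A$ contains all but finitely many elements of $N$. In the language of [1], it is the component containing the $A$-tail of $N$. Two necklaces are *equivalent* if they determine the same component for every finite $A$. An *end* is an equivalence class $\omega$ of necklaces, and $K(A,\omega)$ denotes the component determined by its members.

A *direction* is a map $d$ assigning to each finite $A\subseteq S$ a component $d(A)$ of $S\setminus A$, such that $d(B)\subseteq d(A)$ whenever $A\subseteq B$.

**Theorem** (Bowler and Reich [1, Theorem 1.1]). *For every end $\omega$ of a connectoid there is a unique direction $d_\omega$ with $d_\omega(A)=K(A,\omega)$ for all finite $A\subseteq S$. The map $\omega\mapsto d_\omega$ is a bijection between the ends and the directions of the connectoid.*

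## 2. Previous work and what is new

For graphs, the correspondence is due to Robertson, Seymour and Thomas [4], in the language of havens, and to Diestel and Kühn [3, Theorem 2.2]. The proof in [3] distinguishes whether finitely or infinitely many vertices dominate the direction. Bürger and Melcher [2, Theorem 2] proved the correspondence for digraphs, and introduced necklaces in that setting.

For connectoids, the only earlier proof I know is that of Bowler and Reich [1, Section 3]. The difficulty is surjectivity. They first construct, for as long as possible, a sequence of finite connected sets that play the role of dominating vertices. If this sequence is infinite, they thread a necklace through a subsequence. If it terminates, they construct a second sequence, consisting of separators whose selected components have empty intersection, and thread a necklace through a subsequence of that. Each necklace needs its own proof that it lies in the given direction.

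The contribution of this note is a simpler proof of the same theorem, in full generality. Its new ingredient is one rule: **choose each bead to cut off as many earlier marked points as possible.** This rule replaces both auxiliary sequences and the case distinction.

| | Proof in [1] | This proof |
|---|---|---|
| Cases | 2 | 1 |
| Recursive constructions | 4 | 1 |
| Passages to a subsequence | 2 | 0 |
| Verifications that a necklace has the given direction | 2 | 1 |

The other ingredients have precedents. Extending a necklace bead by bead into nested components occurs in the proof of the Necklace Lemma in [2]. Two elementary finiteness observations are also used in [1]: the intersections of a finite set with a decreasing sequence stabilise, and a finite connected set cannot meet infinitely many disjoint separators. No result of these papers is assumed below.

## 3. Proof of the theorem

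We use three immediate consequences of the definitions. Here $d$ is a direction and $A,B\subseteq S$ are finite.

**(a)** *Every finite subset of a connected set $C$ lies in a finite connected subset of $C$.* Join one of its elements to each of the others by a member of $\mathcal F$ inside $C$, and take the union.

**(b)** *A connected set that avoids $A$ and meets $d(A)$ is contained in $d(A)$.* This holds because $d(A)$ is a component of $S\setminus A$.

**(c)** *If $d(B)$ avoids $A$, then $d(B)\subseteq d(A)$.* Both sets contain the nonempty set $d(A\cup B)$, so (b) applies.

Let $\omega$ be an end. For finite $A\subseteq B$, the connected set $K(B,\omega)$ avoids $A$ and meets the component $K(A,\omega)$, so it is contained in it. Thus $d_\omega(A):=K(A,\omega)$ defines a direction, and uniqueness is clear. The map $\omega\mapsto d_\omega$ is injective by the definition of equivalence.

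For surjectivity, fix a direction $d$.

### Construction

We choose finite connected sets $H_1,H_2,\dots$ and points $x_n\in H_n\cap D_n$, where
$$X_n:=H_1\cup\dots\cup H_{n-1},\qquad D_n:=d(X_n).$$
Thus $X_1=\emptyset$ and $D_1\supseteq D_2\supseteq\cdots$. Say that a finite set $Y$ *cuts off* $x_k$ if
$$x_k\notin d(X_k\cup Y).$$
Every finite superset of such a set $Y$ also cuts off $x_k$.

Pick any $x_1\in D_1$ and put $H_1=\{x_1\}$. Given $H_1,\dots,H_n$, pick any $x_{n+1}\in D_{n+1}$. By (a), there are finite connected subsets of $D_n$ containing $x_n$ and $x_{n+1}$. **Let $H_{n+1}$ be one that cuts off as many of $x_1,\dots,x_n$ as possible.** Then, for all $k\le n$,
$$\text{if some finite }Y\subseteq D_n\text{ cuts off }x_k,\text{ then so does }H_{n+1}.\tag{$*$}$$
Otherwise a finite connected subset of $D_n$ containing $H_{n+1}\cup Y$, which exists by (a), would have been a better choice.

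The set $H_{n+1}$ shares $x_n$ with $H_n$. It avoids $H_1,\dots,H_{n-1}$ because it lies in $D_n$. Hence $N=\bigcup_nH_n$ is a necklace.

### Verification

Let $A\subseteq S$ be finite, and put $Y:=A\cap\bigcap_nD_n$. Every sufficiently large $k$ satisfies
$$A\cap D_k=Y\qquad\text{and}\qquad A\cap H_k=\emptyset.$$
We show that $H_k\subseteq d(A)$ for every such $k$.

Suppose that $Y$ cuts off $x_k$. Since $x_k\in d(X_k)$, the set $Y$ has an element $y$. Take a finite connected set $F\subseteq D_k$ containing $x_k$ and $y$, and choose $n\ge k$ such that $H_{n+1}$ avoids $F$. Then $F$ avoids $X_k\cup H_{n+1}$, and
$$y\in D_{n+2}\subseteq d(X_k\cup H_{n+1}).$$
By (b), $x_k\in F\subseteq d(X_k\cup H_{n+1})$. So $H_{n+1}$ does not cut off $x_k$, although $Y\subseteq D_n$ does. This contradicts $(*)$.

Therefore $x_k\in d(X_k\cup Y)$. This component is contained in $D_k\setminus Y$, so it avoids $A$. Now (c) gives $x_k\in d(A)$, and (b) gives $H_k\subseteq d(A)$.

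Thus, for every finite $A$, all but finitely many elements of $N$ lie in $d(A)$. The end $\omega$ containing $N$ satisfies $d_\omega=d$. ∎

## 4. Remarks

**What the greedy rule does.** Take two disjoint rays $v_1v_2\dots$ and $w_1w_2\dots$, join $w_1$ to every $v_n$, and let $d$ be the direction of the second ray. The choices $x_n=v_n$, $H_1=\{v_1\}$ and $H_{n+1}=\{v_n,v_{n+1}\}$ meet every requirement of the construction except maximality. They produce a necklace in the wrong end. The greedy rule prevents this: since $\{w_1\}$ cuts off $v_1$, after these choices of $H_1$ and $H_2$ it forces $w_1\in H_3$.

**Graphs and digraphs.** Bowler and Reich note that their theorem implies the direction theorems of [2] and [3]. Our construction gives the required ray directly.

Let $G$ be a digraph. An undirected graph is treated by replacing each edge with its two orientations. Let $\mathcal F$ consist of the empty set and the finite vertex sets that induce strongly connected subdigraphs. The components of $V(G)\setminus A$ are then the vertex sets of the strong components of $G-A$.

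Given a direction $d$, run the construction and choose a directed path from $x_n$ to $x_{n+1}$ in $G[H_{n+1}]$ for each $n$. These paths concatenate to an infinite directed walk that visits each vertex only finitely often. Start at $x_1$, and always leave the current vertex along the edge that the walk uses after its last visit there. This traces a directed ray with all its vertices in $N$. The ray therefore has a tail in $d(A)$ for every finite $A$.
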